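\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{\mathsf{SL}}
\DeclareMathOperator{\SU}{\mathsf{SU}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\id}{id}
\newcommand{\Kb}{\mathbb{K}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Psf}{\mathsf{P}}
\newcommand{\Gsf}{\mathsf{G}}
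\newcommand{\Hsf}{\mathsf{H}}
\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\Lsf}{\mathsf{L}}
\newcommand{\Usf}{\mathsf{U}}
\newcommand{\uL}{\mathfrak{u}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[The choice of cusp space]{Relatively Anosov representations and the choice of cusp space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu and Zimmer showed that a relatively Anosov representation has a contracting flow over each Groves--Manning cusp space. We prove this for every weak cusp space, with the optimal rate. We then determine exactly when the norms can be chosen locally uniform, or equivalently when the representation is relatively Morse: each peripheral subgroup must have a dilation, which is an algebraic condition on its Zariski closure. In that case the cusp space is unique up to equivariant quasi-isometry, and we construct it. For $\Psf_1$-Anosov representations the condition is equivalent to Gromov hyperbolicity of an orbit, which gives the converse of a theorem of Reyes and Wang. For each $k\ge 2$ the corresponding converse is false, and the Pl\"ucker embedding does not detect the Morse property.
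\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Labourie~\cite{Lab} and Guichard--Wienhard~\cite{GW} defined Anosov representations by asking a flow on a bundle to contract. Relative versions, modeled on geometrically finite groups, were proposed by Kapovich--Leeb~\cite{KL} and Zhu~\cite{Zhu}, and Zhu--Zimmer~\cite{ZZ1} recovered the contracting flow in this setting. Their construction needs a hyperbolic space for the group to act on, together with norms on a bundle over a non-compact base. In this paper we determine which spaces can be used, first for arbitrary norms and then for locally uniform ones.

Throughout, $\Kb$ is $\Rb$ or $\Cb$, and $(\Gamma,\Pc)$ is a finitely generated non-elementary relatively hyperbolic group with Bowditch boundary $\partial(\Gamma,\Pc)$. The collection $\Pc$ is non-empty and contains one subgroup from each conjugacy class of maximal parabolic subgroups, all of them finitely generated. Numbered references to~\cite{ZZ1} are to the 2022 arXiv version.

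\subsection{Relatively Anosov representations via a flow space}

\begin{definition}[{\cite[Def.~1.1]{ZZ1}}]
A representation $\rho\colon\Gamma\to\SL(d,\Kb)$ is \emph{$\Psf_k$-Anosov relative to $\Pc$} if there is a continuous equivariant map
$$\xi=(\xi^k,\xi^{d-k})\colon\partial(\Gamma,\Pc)\to\Gr_k(\Kb^d)\times\Gr_{d-k}(\Kb^d)$$
with two properties. First, $\xi^k(z)\oplus\xi^{d-k}(z')=\Kb^d$ when $z\ne z'$. Second, if $\gamma_j\to z$ and $\gamma_j^{-1}\to z'$, then $\rho(\gamma_j)V\to\xi^k(z)$ locally uniformly in the $k$-planes $V$ transverse to $\xi^{d-k}(z')$.
\end{definition}

A \emph{weak cusp space} is a proper geodesic Gromov-hyperbolic space $X$ with a properly discontinuous isometric $\Gamma$-action, such that $\partial_\infty X$ is equivariantly homeomorphic to $\partial(\Gamma,\Pc)$ and all points lie within a uniform distance of geodesic lines. Let $\Gc(X)$ be the space of parametrized geodesic lines, with its flow $\phi^t$. For $\sigma\in\Gc(X)$ with endpoints $\sigma^\pm$, put $\Theta_\sigma:=\xi^k(\sigma^+)$ and $\Xi_\sigma:=\xi^{d-k}(\sigma^-)$.

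A \emph{metric} is a continuous family of norms $\norm{\cdot}_\sigma$ on $\Kb^d$, induced by inner products, with $\norm{\rho(\gamma)v}_{\gamma\sigma}=\norm{v}_\sigma$. The norm of the time $t$ map of the flow on $\Hom(\Xi,\Theta)$ is then
$$\kappa_t(\sigma):=\max\left\{\frac{\norm{Y}_{\phi^t\sigma}}{\norm{Z}_{\phi^t\sigma}}:Y\in\Theta_\sigma,\ Z\in\Xi_\sigma,\ \norm{Y}_\sigma=\norm{Z}_\sigma=1\right\}.$$
The metric \emph{contracts at rate $c>0$} if $e^{ct}\kappa_t(\sigma)$ is bounded over all $\sigma$ and $t\geq0$. If such a metric exists for some $c$, then $\rho$ is \emph{$\Psf_k$-Anosov relative to $X$}.

The main theorem of~\cite{ZZ1} (Theorem~1.3) says that three conditions are equivalent: being $\Psf_k$-Anosov relative to $\Pc$, relative to some weak cusp space, and relative to every Groves--Manning cusp space~\cite{GM}. Our first result removes the restriction on the space and finds all the possible rates. Let $\mu_1\ge\dots\ge\mu_d$ denote singular values and let $\gap_k:=\log(\mu_k/\mu_{k+1})$.

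\begin{theorem}[see Section~\ref{sec:flow}]\label{thm:flow}
Suppose that $\rho$ is $\Psf_k$-Anosov relative to $\Pc$, $X$ is any weak cusp space, and $o\in X$. Then $\rho$ is $\Psf_k$-Anosov relative to $X$. Moreover, a metric contracting at rate $c>0$ exists if and only if
\begin{equation}\label{eq:rate}
\inf_{\gamma\in\Gamma}\big(\gap_k(\rho(\gamma))-c\dist_X(o,\gamma o)\big)>-\infty.
\end{equation}
\end{theorem}

The first assertion answers the question in~\cite[Rem.~1.4]{ZZ2}. Wang~\cite[Cor.~1.4]{Wang23} proved it for a different flow space, which is equivalent to $\Gc(X)$ when $X$ is $\mathrm{CAT}(-1)$.

\subsection{Locally uniform norms}

A metric is \emph{locally uniform} if for each $r$ the norms $\norm{\cdot}_{\sigma_1}$ and $\norm{\cdot}_{\sigma_2}$ are uniformly bilipschitz whenever $\dist_X(\sigma_1(0),\sigma_2(0))\le r$. If such a metric contracts, then $\rho$ is \emph{uniformly $\Psf_k$-Anosov relative to $X$}~\cite[Def.~1.11]{ZZ1}. This is closely tied to the \emph{relatively Morse} condition of Kapovich--Leeb, recalled in Section~\ref{sec:morse}, which is the hypothesis in, for instance, the global shadow lemma of Kim--Oh~\cite{KO}.

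Here the space matters. Zhu--Zimmer gave a representation which is uniform for some weak cusp space but for no Groves--Manning space, and raised the problem of selecting the best space~\cite[Sec.~1.4]{ZZ1}. Recently Wang~\cite{Wang26a} gave a relatively Anosov representation for which no space works. Our main theorem decides when a space exists, and identifies it.

Let $\Delta=\rho(P)$ with $P\in\Pc$, and let $\uL$ be the Lie algebra of the unipotent radical of the real Zariski closure of $\Delta$.

\begin{definition}\label{def:dilation}
Let $A\in\mathfrak{sl}(d,\Kb)$ be diagonalizable with real eigenvalues $\alpha_1\ge\dots\ge\alpha_d$, where $\alpha_k>\alpha_{k+1}$ and $\alpha_{d-k}>\alpha_{d-k+1}$. Put $a_t:=e^{tA}$, and for $j\in\{k,d-k\}$ let $V_j^-$ be the sum of the eigenspaces of the $j$ smallest eigenvalues. We call $A$ a \emph{$\Psf_k$-dilation} of $\Delta$ if
\begin{enumerate}
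\item $\{a_{-t}ga_t:t\ge0\}$ is bounded for each $g\in\Delta$, and
\item $e^YV_k^-\oplus V_{d-k}^-=\Kb^d$ for every non-zero $Y$ in $\uL_\infty:=\lim_{t\to\infty}a_{-t}\uL a_t$.
\end{enumerate}
The limit is taken in the Grassmannian of real subspaces, where it always exists.
\end{definition}

The model for $a_t$ is a translation toward a parabolic point in a rank-one symmetric space. There $a_t$ normalizes the horospherical group. The definition asks for this kind of homogeneity only in the limit.

\begin{definition}\label{def:Xrho}
The graph $X_\rho$ is obtained from a Cayley graph of $\Gamma$, for a finite generating set, by adding vertices $(\gamma,P,n)$ for $\gamma\in\Gamma$, $P\in\Pc$ and $n\ge1$. We write $(\gamma,P,0):=\gamma$ and add
\begin{itemize}
\item vertical edges from $(\gamma,P,n)$ to $(\gamma,P,n+1)$ for $n\ge 0$, and
\item horizontal edges from $(\gamma,P,n)$ to $(\gamma g,P,n)$ when $n\ge1$, $g\in P\smallsetminus\{\id\}$ and $\norm{\wedge^k\rho(g)}\le e^n$.
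\end{itemize}
\end{definition}

This is the Groves--Manning construction with word length replaced by a matrix norm. We call a quasi-isometry \emph{equivariant} if it is so up to uniformly bounded error.

\begin{theorem}[see Sections~\ref{sec:reduction}--\ref{sec:suff}]\label{thm:main}
Suppose that $\rho\colon\Gamma\to\SL(d,\Kb)$ is $\Psf_k$-Anosov relative to $\Pc$. Then the following are equivalent:
\begin{enumerate}
\item $\rho$ is uniformly $\Psf_k$-Anosov relative to some weak cusp space,
\item $\rho$ is $\Psf_k$-Morse relative to some weak cusp space,
\item $\rho(P)$ has a $\Psf_k$-dilation for every $P\in\Pc$.
\end{enumerate}
Moreover, when these conditions hold, $X_\rho$ is a weak cusp space. For any weak cusp space $X$, the representation is uniformly $\Psf_k$-Anosov relative to $X$ if and only if it is $\Psf_k$-Morse relative to $X$, if and only if $X$ is equivariantly quasi-isometric to $X_\rho$.
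\end{theorem}

In particular uniformity depends only on the peripheral subgroups. It was previously known to persist under small deformations which preserve their conjugacy classes~\cite[Th.~1.12]{ZZ1}.

\begin{corollary}\label{cor:peripheral}
Suppose that $\rho$ and $\rho'$ are $\Psf_k$-Anosov relative to $\Pc$, and that $\rho|_P$ is conjugate to $\rho'|_P$ for each $P\in\Pc$. If $\rho$ is uniformly $\Psf_k$-Anosov relative to $X$, then so is $\rho'$.
\end{corollary}

\subsection{A criterion in terms of singular values}

Reyes--Wang~\cite[Th.~D]{RW} showed that orbits of relatively Morse groups are Gromov-hyperbolic for suitable Finsler metrics. As a consequence the peripheral subgroups are almost ultrametric; see~\cite[Lem.~1.2]{Wang26a}, where this observation is credited to Reyes and Wang, and~\cite[Lem.~1.3]{Wang26b}. This is the obstruction behind Wang's example. When $k=1$ we show that it is the only obstruction.

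\begin{theorem}[see Section~\ref{sec:criterion}]\label{thm:criterion}
Suppose that $\rho$ is $\Psf_k$-Anosov relative to $\Pc$. Then the following are equivalent:
\begin{enumerate}
\item $\wedge^k\rho$ is uniformly $\Psf_1$-Anosov relative to some weak cusp space,
\item there is $C$ such that for all $P\in\Pc$ and $g,h\in P$,
$$\norm{\wedge^k\rho(gh)}\le C\max\left\{\norm{\wedge^k\rho(g)},\norm{\wedge^k\rho(h)}\right\},$$
\item the pseudometric $\dist_\rho(\gamma,\eta):=\log\norm{\wedge^k\rho(\gamma^{-1}\eta)}+\log\norm{\wedge^k\rho(\eta^{-1}\gamma)}$ on $\Gamma$ satisfies Gromov's four-point condition.
\end{enumerate}
\end{theorem}

The new content is that each of (2) and (3) implies (1). Since $\rho$ is relatively $\Psf_k$-Anosov exactly when $\wedge^k\rho$ is relatively $\Psf_1$-Anosov, one might expect to replace $\wedge^k\rho$ by $\rho$ in~(1). This fails for every $k\geq 2$.

\begin{theorem}[see Section~\ref{sec:example}]\label{thm:example}
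For every $k\ge2$ there are $d$ and a representation $\rho\colon\Zb^2*\Zb\to\SL(d,\Rb)$ which is $\Psf_k$-Anosov relative to $\{\Zb^2\}$ and satisfies the conditions in Theorem~\ref{thm:criterion}, but is not $\Psf_k$-Morse relative to any weak cusp space.
\end{theorem}

\subsection{Outline of the paper and proofs}

Section~\ref{sec:prelim} collects background. Section~\ref{sec:flow} proves Theorem~\ref{thm:flow}, using the interpolation of inner products from~\cite[Sec.~9]{ZZ1}.

In Section~\ref{sec:reduction} we reduce Theorem~\ref{thm:main} to a statement about $k=1$ that remembers an ambient subgroup of the linear group. Theorem~\ref{thm:example} shows that this subgroup cannot be forgotten. Section~\ref{sec:structure} shows that an almost ultrametric peripheral subgroup has a grading for which the exponential map has a non-degenerate leading term. In Section~\ref{sec:nec} we obtain a dilation as a limit of directions in the symmetric space, by a convexity argument in the style of the Kempf--Ness theorem. In Section~\ref{sec:suff} we use dilations to embed $X_\rho$ in the symmetric space. Hyperbolicity of $X_\rho$ then comes from the Morse lemma of Kapovich--Leeb--Porti.

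Sections~\ref{sec:criterion} and~\ref{sec:example} prove Theorems~\ref{thm:criterion} and~\ref{thm:example}, and Section~\ref{sec:general} treats other semisimple groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Without a subscript, $\norm{\cdot}$ is the Euclidean norm or its operator norm. When $\gap_k(g)>0$, we write $U_k(g)$ for the span of the $k$ longest axes of the image of the unit ball under $g$. The symbols $\lesssim$, $\asymp$ and $O(1)$ hide constants which may depend on the data fixed in the discussion. For $P,P'\in\Pc$, the fixed points in $\partial(\Gamma,\Pc)$ are written $p,p'$, and $\abs{\cdot}_P$ is a word length on $P$. Zariski closures are taken over $\Rb$.

\subsection{Weak cusp spaces}
Let $X$ be a weak cusp space and $o\in X$. Put $D(x):=\dist_X(x,\Gamma o)$, and fix a geodesic ray $r_P$ from $o$ to $p$ for each $P\in\Pc$. We record some standard horoball geometry.

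\begin{lemma}\label{lem:horo}
There exist $R_0,R_1>0$ with the following properties.
\begin{enumerate}
\item If $g\in P$ and $s=\frac12\dist_X(o,go)$, then $r_P(s)$ is $R_1$-close to any geodesic from $o$ to $go$, and $\dist_X(r_P(t),gr_P(t))\le R_1$ for $t\ge s$.
\item Every point is $R_1$-close to some $\gamma r_P(t)$, and $\abs{D(r_P(t))-t}\le R_1$. If $\gamma r_P(t)$ and $\eta r_{P'}(t')$ are joined by a path on which $D>R_0$, then $P=P'$ and $\gamma^{-1}\eta\in P$.
\item If $\sigma\in\Gc(X)$ and $(a,b)$ is a component of $\{t:D(\sigma(t))>R_0\}$, then $(a,b)\ne\Rb$ and $\abs{D(\sigma(t))-\min\{t-a,b-t\}}\le R_1$ on $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is an invariant family of disjoint horoballs, centered at the parabolic points, with cocompact complement~\cite[Sec.~6]{Bow}. Let $h$ be a horofunction which increases toward $p$ and vanishes at $o$. Up to bounded error, $h$ is $P$-invariant, and along any geodesic it has slope $+1$ and then slope $-1$, where either part may be empty~\cite[Sec.~3]{KL}. Applying this to the slim triangle with vertices $o,go,p$ gives~(1).

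A point $x$ of the horoball at $p$ is close to a geodesic line. Following that line in the direction of decreasing $h$, we reach the horosphere, and so a bounded neighborhood of $Po$, after time $h(x)+O(1)$. Thus $x$ is close to $gr_P$ for some $g\in P$, and $D=h+O(1)$ on the horoball. If $R_0$ is large, each component of $\{D>R_0\}$ lies in one horoball. Now (2) and (3) follow.
\end{proof}

\subsection{Singular values}

\begin{lemma}\label{lem:product}
If $g=g_1\cdots g_r$ and $\norm{g}\ge\epsilon\prod\norm{g_i}$, then $\gap_1(g)\ge\sum\gap_1(g_i)+2\log\epsilon$.
\end{lemma}

\begin{proof}
We have $\gap_1(g)=2\log\norm{g}-\log\norm{\wedge^2g}$, and $\norm{\wedge^2g}$ is submultiplicative.
\end{proof}

\begin{theorem}[{\cite[Obs.~3.10, Prop.~4.2, Th.~1.7, Th.~8.1]{ZZ1}}]\label{thm:ZZ}
Suppose that $\rho$ is $\Psf_k$-Anosov relative to $\Pc$.
\begin{enumerate}
\item If $\gamma_j\to z$, then $\gap_k(\rho(\gamma_j))\to\infty$ and $(U_k,U_{d-k})(\rho(\gamma_j))\to\xi(z)$.
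\item In any Groves--Manning cusp space, $\dist(\id,\gamma)\lesssim1+\gap_k(\rho(\gamma))$ for $\gamma\in\Gamma$.
\item For $P\in\Pc$, all eigenvalues of elements of $\rho(P)$ have modulus one. The group $\rho(P)$ is a cocompact lattice in its Zariski closure $\Hsf=\Lsf\ltimes\Usf$, where $\Lsf$ is compact and $\Usf=\exp\uL$ is unipotent. Also $\log\norm{\rho(g)}\lesssim\log(2+\abs{g}_P)$ for $g\in P$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:lower}
Suppose that $\rho$ is $\Psf_k$-Anosov relative to $\Pc$, and that $\Gamma$ acts isometrically on a metric space $Z$ with $\dist_Z(o,go)\lesssim\log(2+\abs{g}_P)$ for all $P\in\Pc$ and $g\in P$. Then $\dist_Z(o,\gamma o)\lesssim1+\gap_k(\rho(\gamma))$ for all $\gamma\in\Gamma$. The hypothesis on $Z$ holds for every weak cusp space.
\end{lemma}

\begin{proof}
Cut a Groves--Manning geodesic from $\id$ to $\gamma$ at the elements of $\Gamma$ on it. Each piece has length at least one and corresponds to a generator or to an element $g$ of some $P$. In the second case its length is $2\log_2\abs{g}_P+O(1)$ by~\cite[Prop.~3.9]{ZZ1}. So $\dist_Z(o,\gamma o)$ is at most a constant times the length of the geodesic, and Theorem~\ref{thm:ZZ}(2) applies.

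The last assertion is~\cite[Prop.~2.6]{Wang23}, and we recall the argument. A word for $g\in P$ gives a path from $o$ to $go$ of length $\lesssim\abs{g}_P$ on which $D$ is bounded. By Lemma~\ref{lem:horo}, a geodesic with the same endpoints reaches depth $\frac12\dist_X(o,go)+O(1)$. Now use~\cite[Prop.~III.H.1.6]{BH}.
\end{proof}

\subsection{Morse embeddings}\label{sec:morse}
Let $\Ksf:=\SU(d,\Kb)$ and $M:=\SL(d,\Kb)/\Ksf$. Given a map $F\colon X\to M$, write $F(x)=f_x\Ksf$. We consider the inequalities
\begin{equation}\label{eq:morse}
c\dist_X(x,y)-C\le\gap_k(f_x^{-1}f_y)\le\log\frac{\mu_1}{\mu_d}(f_x^{-1}f_y)\le C\dist_X(x,y)+C
\end{equation}
for all $x,y\in X$, where $c,C>0$ are constants. A $\rho$-equivariant map satisfying them is a \emph{Morse embedding}. If one exists on a weak cusp space $X$, then $\rho$ is \emph{$\Psf_k$-Morse relative to $X$}. This restates~\cite[Def.~11.2]{ZZ1}; see also~\cite[Def.~8.1]{KL}.

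\begin{theorem}[{\cite[Th.~1.3, Th.~1.4]{KLP}}]\label{thm:KLP}
Suppose that $X$ is a proper geodesic metric space and $F\colon X\to M$ satisfies~\eqref{eq:morse} with $k=1$. Then:
\begin{enumerate}
\item $X$ is Gromov-hyperbolic.
\item There is a continuous injective map $\zeta$ on $\partial_\infty X$ such that $(U_1,U_{d-1})(f_{x_j})\to\zeta(z)$ whenever $x_j\to z\in\partial_\infty X$.
\item If $y$ lies on a geodesic from $x$ to $z$, then $\norm{f_x^{-1}f_z}\asymp\norm{f_x^{-1}f_y}\norm{f_y^{-1}f_z}$.
\end{enumerate}
\end{theorem}

Part (3) is the form in which we use the Morse lemma. That lemma places $F(y)$ uniformly close to the diamond spanned by $F(x)$ and $F(z)$, and for points of the diamond the two sides of (3) are equal.

\begin{lemma}\label{lem:smooth}
Let $X$ be a weak cusp space. If $F\colon X\to M$ satisfies~\eqref{eq:morse} and is equivariant up to bounded error, then it is at bounded distance from a continuous Morse embedding. Consequently, a relatively $\Psf_k$-Anosov representation is $\Psf_k$-Morse relative to $X$ if and only if it is uniformly $\Psf_k$-Anosov relative to $X$.
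\end{lemma}

\begin{proof}
Lift a maximal $\frac12$-separated subset of $\Gamma\backslash X$ to a set $Z\subset X$, with one point above each point. Identify $f\Ksf$ with the positive matrix $ff^*$, and rescale
$$\sum_{\gamma\in\Gamma,\ z\in Z}\max\{0,2-\dist_X(x,\gamma z)\}\,\rho(\gamma)f_zf_z^*\rho(\gamma)^*$$
to have determinant one. The sum is locally finite, non-zero and equivariant. Each matrix $\rho(\gamma)f_zf_z^*\rho(\gamma)^*$ occurring in it is uniformly comparable to $f_xf_x^*$. This proves the first assertion. By~\cite[Prop.~11.3, Prop.~11.4]{ZZ1}, a uniform representation has a Morse embedding, and a representation with a continuous Morse embedding is uniform.
\end{proof}

\section{Contracting flows over arbitrary weak cusp spaces}\label{sec:flow}

In this section we prove Theorem~\ref{thm:flow}. By Lemma~\ref{lem:lower}, \eqref{eq:rate} holds for some $c>0$. By~\cite[Lem.~6.4]{ZZ1}, a metric contracting at rate $c$ forces~\eqref{eq:rate} with the same $c$. So we fix $c$ satisfying~\eqref{eq:rate} and construct a metric.

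\subsection{Estimates on the thick part}
The following is essentially~\cite[Lem.~9.4]{ZZ1}, which is stated for Groves--Manning spaces.

\begin{lemma}\label{lem:thick}
For any metric and any $R$, we have $\kappa_t(\sigma)\lesssim e^{-ct}$ whenever $t\ge0$ and $D(\sigma(0)),D(\sigma(t))\le R$.
\end{lemma}

\begin{proof}
After translating, $\sigma(0)$ is $R$-close to $o$ and $\sigma(t)$ is $R$-close to some $\gamma o$. Put $g:=\rho(\gamma)$ and $\sigma':=\gamma^{-1}\phi^t\sigma$. Both $\sigma$ and $\sigma'$ lie in a fixed compact set. Over this set the metric is comparable to the Euclidean norm, and the angle between $\Theta$ and $\Xi$ is bounded below. As $g$ maps $(\Theta_{\sigma'},\Xi_{\sigma'})$ to $(\Theta_\sigma,\Xi_\sigma)$,
$$\kappa_t(\sigma)\asymp\norm{g^{-1}|_{\Theta_\sigma}}\norm{g|_{\Xi_{\sigma'}}}.$$
We may assume that $t$ is large. The point $\gamma^{-1}o$ is close to $\sigma'(-t)$. So by Theorem~\ref{thm:ZZ}(1) and compactness, $U_{d-k}(g^{-1})$ is close to $\Xi_{\sigma'}$, and thus uniformly transverse to $\Theta_{\sigma'}$. Hence the product $J$ of the singular values of $g|_{\Theta_{\sigma'}}$ satisfies $J\asymp\mu_1(g)\cdots\mu_k(g)$.

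The product of the largest $k-1$ of these is at most $\mu_1(g)\cdots\mu_{k-1}(g)$, so $\norm{g^{-1}|_{\Theta_\sigma}}\lesssim1/\mu_k(g)$. For a unit vector $Z\in\Xi_{\sigma'}$, the angle bound at $\sigma$ gives $J\norm{gZ}\lesssim\norm{\wedge^{k+1}g}$, so $\norm{gZ}\lesssim\mu_{k+1}(g)$. Therefore $\kappa_t(\sigma)\lesssim e^{-\gap_k(g)}$. We conclude by~\eqref{eq:rate}, since $\dist_X(o,\gamma o)\ge t-2R$.
\end{proof}

\subsection{Entry and exit times}
The time at which a geodesic enters a horoball need not be continuous on $\Gc(X)$, so we average it. Let $R_2:=R_0+2R_1+1$ and $\Gc_{thin}:=\{\sigma:D(\sigma(0))>R_2\}$.

\begin{lemma}\label{lem:times}
There are continuous $\Gamma$-invariant functions $s,u\colon\Gc_{thin}\to(0,\infty]$, never both infinite, such that:
\begin{enumerate}
\item $s(\phi^t\sigma)=s(\sigma)+t$ and $u(\phi^t\sigma)=u(\sigma)-t$ if $D>R_2$ on $\sigma([0,t])$,
\item $D(\sigma(-s(\sigma)))$ and $D(\sigma(u(\sigma)))$ are uniformly bounded where defined.
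\end{enumerate}
\end{lemma}

\begin{proof}
For $r\in[R_0,R_0+1]$ let $s_r(\sigma):=\inf\{t\ge0:D(\sigma(-t))\le r\}$. Put
$$s(\sigma):=\int_{R_0}^{R_0+1}s_r(\sigma)\,dr,$$
and define $u$ in the same way in forward time. Part (1) is clear.

Let $(a,b)\ni0$ be as in Lemma~\ref{lem:horo}(3). Then $b>R_0+R_1+1$. So if $t\in(a,0)$ and $D(\sigma(t))\le R_0+1$, then $t-a\le R_0+R_1+1$. Thus the numbers $s_r(\sigma)$ are all infinite if $a=-\infty$, and are all within $R_0+R_1+1$ of $-a$ otherwise. This gives (2), and shows that $s$ and $u$ are not both infinite.

If $\sigma_j\to\sigma$ and $r'<r$, then
$$s_r(\sigma)\le\liminf s_r(\sigma_j)\le\limsup s_r(\sigma_j)\le s_{r'}(\sigma).$$
Since $s_r(\sigma)$ is monotone in $r$, we get $s_r(\sigma_j)\to s_r(\sigma)$ for all but countably many $r$. The oscillation in $r$ is uniformly bounded, so $s(\sigma_j)\to s(\sigma)$.
\end{proof}

\subsection{Building the norm}
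Two inner products have a common orthogonal basis $(v_j)$. For $\theta\in[0,1]$, their \emph{$\theta$-mean} is the inner product which keeps this basis orthogonal and gives $v_j$ the length $\norm{v_j}_0^{1-\theta}\norm{v_j}_1^\theta$. It is independent of the basis and continuous in all the data~\cite[Prop.~3.14]{ZZ1}.

Since $\Gamma$ acts properly on $\Gc(X)$, there is a metric $\norm{\cdot}^0$ with $\Theta\perp\Xi$. For $\sigma\in\Gc_{thin}$ write $s=s(\sigma)$, $u=u(\sigma)$, $\sigma_-=\phi^{-s}\sigma$ and $\sigma_+=\phi^u\sigma$. Let $\norm{\cdot}^-_\sigma$ be $\norm{\cdot}^0_{\sigma_-}$ multiplied by $e^{-cs}$ on $\Theta_\sigma$, and let $\norm{\cdot}^+_\sigma$ be $\norm{\cdot}^0_{\sigma_+}$ multiplied by $e^{cu}$ on $\Theta_\sigma$. Define $\norm{\cdot}'_\sigma$ to be the $\theta(\sigma)$-mean of $\norm{\cdot}^-_\sigma$ and $\norm{\cdot}^+_\sigma$, where
$$\theta(\sigma):=\begin{cases}0&\text{if }u\ge2s,\\ (2s-u)/(s+u)&\text{if }s/2<u<2s,\\ 1&\text{if }s\ge2u.\end{cases}$$
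Near $\{u=\infty\}$ only $\norm{\cdot}^-$ is used, and near $\{s=\infty\}$ only $\norm{\cdot}^+$ is used. So $\norm{\cdot}'$ is a well-defined metric over $\Gc_{thin}$. We decorate $\kappa$ like the corresponding metric.

\begin{lemma}\label{lem:thin}
If $D>R_2$ on $\sigma([0,t])$, then $\kappa'_t(\sigma)\lesssim e^{-ct}$.
\end{lemma}

\begin{proof}
If $T:=s+u$ is infinite, then $\kappa'_t(\sigma)=e^{-ct}$. Otherwise $\sigma_\pm$ and $T$ are constant along the flow segment. Take a basis adapted to $\Theta_\sigma\oplus\Xi_\sigma$ which is orthogonal at both $\sigma_-$ and $\sigma_+$. With $\theta=\theta(\sigma)$,
$$\norm{v_j}'_\sigma=\big(\norm{v_j}^0_{\sigma_-}\big)^{1-\theta}\big(\norm{v_j}^0_{\sigma_+}\big)^\theta\cdot\begin{cases}e^{-cs+cT\theta}&\text{if }v_j\in\Theta_\sigma,\\1&\text{if }v_j\in\Xi_\sigma.\end{cases}$$
Since $\theta$ is non-decreasing along the flow, this gives
$$\kappa'_t(\sigma)=e^{-ct}\big(e^{cT}\kappa^0_T(\sigma_-)\big)^{\theta(\phi^t\sigma)-\theta(\sigma)}.$$
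The exponent is in $[0,1]$, and the base is bounded above by Lemmas~\ref{lem:thick} and~\ref{lem:times}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Using a cutoff function of $D(\sigma(0))$, take a convex combination of the two inner products which equals $\norm{\cdot}^0$ where $D\le R_2+1$ and equals $\norm{\cdot}'$ where $D\ge R_2+2$. Cut a segment $\sigma([0,t])$ at the first and last times at which $D\le R_2+2$, if there are any. Lemma~\ref{lem:thick}, applied to the new metric, handles the middle piece. Lemma~\ref{lem:thin} handles any other piece. There are at most three pieces and $\kappa$ is submultiplicative, so $\kappa_t(\sigma)\lesssim e^{-ct}$.
\end{proof}

\section{Reduction to the case \texorpdfstring{$k=1$}{k=1}}\label{sec:reduction}

From here until Section~\ref{sec:criterion} we work in the following setting. The group $\Gsf\le\SL(N,\Kb)$ is a semisimple real algebraic subgroup closed under adjoints, with Lie algebra $\gL$. Its orbit
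$$M_\Gsf=\{e^A\Ksf:A\in\gL\text{ Hermitian}\}$$
is totally geodesic in the symmetric space of $\SL(N,\Kb)$. The representation $\rho\colon\Gamma\to\Gsf$ is $\Psf_1$-Anosov relative to $\Pc$, and we write $\gap=\gap_1$. We call $\rho(P)$ \emph{almost ultrametric} if
\begin{equation}\label{eq:um}
\norm{gh}\lesssim\max\{\norm{g},\norm{h}\}\quad\text{for all }g,h\in\rho(P).
\end{equation}

\begin{theorem}\label{thm:linear}\
\begin{enumerate}
\item Suppose that a weak cusp space $X$ has a Morse embedding into $M_\Gsf$. Then each $\rho(P)$ is almost ultrametric and has a $\Psf_1$-dilation in $\gL$, and $X$ is equivariantly quasi-isometric to $X_\rho$.
\item Suppose that each $\rho(P)$ has a $\Psf_1$-dilation in $\gL$. Then $X_\rho$ is a weak cusp space and has a Morse embedding into $M_\Gsf$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:peripheral}, assuming Theorem~\ref{thm:linear}]
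Let $\Gsf$ be the Zariski closure of $\wedge^k\SL(d,\Kb)$. The representation $\wedge^k\rho$ is $\Psf_1$-Anosov relative to $\Pc$~\cite[Prop.~13.4]{ZZ1}, and it defines the same graph $X_\rho$. The map $\wedge^k$ is proper, it identifies the symmetric space of $\SL(d,\Kb)$ with $M_\Gsf$ up to scale, and $\gap_1(\wedge^kg)=\gap_k(g)$. So Morse embeddings for $\rho$ correspond to Morse embeddings into $M_\Gsf$ for $\wedge^k\rho$.

The two eigenvalue gaps in Definition~\ref{def:dilation} say that the operator induced by $A$ on $\wedge^k\Kb^d$ has simple largest and smallest eigenvalues. Transversality of $e^YV_k^-$ and $V_{d-k}^-$ says that $\wedge^ke^Y$ has a non-zero entry from the bottom eigenline to the top one. Thus $\Psf_k$-dilations of $\rho(P)$ correspond to $\Psf_1$-dilations of $\wedge^k\rho(P)$ in $\gL$.

So Theorem~\ref{thm:linear} gives (2)$\iff$(3), and shows that any space with a Morse embedding is equivariantly quasi-isometric to $X_\rho$. Conversely, composing an equivariant quasi-isometry $X\to X_\rho$ with the embedding of $X_\rho$ gives a map to which Lemma~\ref{lem:smooth} applies. That lemma also shows that the Morse and uniform conditions agree for each $X$.

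For the corollary, dilations can be conjugated. Moreover $\norm{\wedge^k\rho(g)}\asymp\norm{\wedge^k\rho'(g)}$ on each $P$, so the identity on vertices is a quasi-isometry from $X_\rho$ to $X_{\rho'}$.
\end{proof}

We will use two reformulations. First, by Theorem~\ref{thm:ZZ}(1), if $\gamma_j\to z$ and $\gamma_j^{-1}\to z'$, then
\begin{equation}\label{eq:limit}
\text{every limit of }\frac{\rho(\gamma_j)}{\norm{\rho(\gamma_j)}}\text{ has image }\xi^1(z)\text{ and kernel }\xi^{N-1}(z').
\end{equation}
Second, suppose that $A$ is diagonalizable with real eigenvalues, and that its largest and smallest eigenvalues $\alpha_1,\alpha_N$ are simple. Let $\pi_+,\pi_-$ be their spectral projections. As $t\to\infty$ we have $e^{-\alpha_1t}a_t\to\pi_+$ and $e^{\alpha_Nt}a_{-t}\to\pi_-$. Condition (2) in Definition~\ref{def:dilation} becomes $\pi_+e^Y\pi_-\ne0$. We call $A$ \emph{normalized} if $\alpha_1-\alpha_N=1$.

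\section{The structure of almost ultrametric peripheral subgroups}\label{sec:structure}

In this section we fix $P\in\Pc$ and assume that $\Delta=\rho(P)$ is almost ultrametric. Let $\Hsf=\Lsf\ltimes\Usf$ be its Zariski closure. Writing elements of $\Hsf$ as $c_1g$ or $hc_2$, with $g,h\in\Delta$ and $c_i$ in a compact set, we see that~\eqref{eq:um} holds on $\Hsf$.

For $Y\in\uL$ let $n(Y)$ be the degree of the polynomial $s\mapsto e^{sY}$. Then $\norm{e^{sY}}\asymp1+\abs{s}^{n(Y)}$, with constants depending on $Y$.

\begin{lemma}\label{lem:grading}
There is a basis $E_1,\dots,E_m$ of $\uL$ such that, with $\delta_t(\sum y_iE_i):=\sum e^{t/n(E_i)}y_iE_i$, the limit
$$\Pi(Y):=\lim_{t\to\infty}e^{-t}\exp(\delta_tY)$$
exists for all $Y\in\uL$ and is non-zero when $Y\ne0$.
\end{lemma}

\begin{proof}
On unipotent and nilpotent matrices, $\log$ and $\exp$ are polynomials. So for $Y,Z\in\uL$ the matrix $e^{Y+Z}$ is a fixed linear combination of words in $e^Y$ and $e^Z$. Applying~\eqref{eq:um} to these words gives
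\begin{equation}\label{eq:additive}
\norm{e^{Y+Z}}\lesssim\max\{\norm{e^Y},\norm{e^Z}\}.
\end{equation}
(For Morse groups, Wang~\cite[Prop.~3.1]{Wang26b} proved this inequality by another argument.) Hence $n(Y+Z)\le\max\{n(Y),n(Z)\}$, and $\{Y:n(Y)\le n\}$ is a subspace. Let $\uL_n$ be a complement to $\{Y:n(Y)\le n-1\}$ in it, and let $(E_i)$ be a union of bases of the $\uL_n$.

By~\eqref{eq:additive}, $\exp(\delta_tY)=O(e^t)$ for each $Y$. This matrix is a finite sum $\sum_\lambda e^{\lambda t}\Pi_\lambda(Y)$ with polynomial coefficients. So $\Pi_\lambda=0$ for $\lambda>1$, and $\Pi=\Pi_1$ exists and is a polynomial.

Passing to the limit in~\eqref{eq:additive}, the zero set $\mathcal Z$ of $\Pi$ is closed under addition. If $Y\in\mathcal Z$, then the polynomial $s\mapsto\Pi(sY)$ vanishes at the positive integers, and so identically. Thus $\mathcal Z$ is a subspace. It is invariant under $\delta_t$, so it is the sum of its intersections with the $\uL_n$. These are trivial, since $\Pi(Y)=Y^n/n!\ne0$ for non-zero $Y\in\uL_n$.
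\end{proof}

\begin{lemma}\label{lem:recognize}
Let $A$ be traceless and diagonalizable over the reals, with simple extreme eigenvalues, and normalized. Suppose that $a_{-t}ga_t$ and $e^{t/n(Y)}a_{-t}Ya_t$ are bounded for $t\ge0$, for each $g\in\Delta$ and each non-zero $Y\in\uL$. Then $A$ is a $\Psf_1$-dilation of $\Delta$.
\end{lemma}

\begin{proof}
A bounded linear combination of real exponentials converges as $t\to\infty$. So the linear map $\iota(Y):=\lim a_{-t}(\delta_tY)a_t$ is defined on $\uL$. Then
$$\Pi(Y)=\lim_{t\to\infty}\big(e^{-\alpha_1t}a_t\big)\exp\big(a_{-t}(\delta_tY)a_t\big)\big(e^{\alpha_Nt}a_{-t}\big)=\pi_+e^{\iota(Y)}\pi_-.$$
This is non-zero for $Y\ne0$ by Lemma~\ref{lem:grading}. As $\pi_+\pi_-=0$, the map $\iota$ is injective. Hence $\uL_\infty=\iota(\uL)$, and the lemma follows.
\end{proof}

If no constraint is placed on $A$, then a dilation always exists. The construction imitates the weight filtration of a single nilpotent matrix.

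\begin{proposition}\label{prop:projective}
$\Delta$ has a $\Psf_1$-dilation in $\mathfrak{sl}(N,\Kb)$.
\end{proposition}

\begin{proof}
The group $\Hsf$ preserves $\xi^1(p)$ and $\xi^{N-1}(p)$. So $\uL$, being nilpotent, kills $\xi^1(p)$ and maps $\Kb^N$ into $\xi^{N-1}(p)$. Let $\mathcal R$ be the space of matrices with image in $\xi^1(p)$ which vanish on $\xi^{N-1}(p)$. By~\eqref{eq:limit} and cocompactness, $g/\norm{g}$ accumulates only on $\mathcal R$ as $g\to\infty$ in $\Hsf$.

A \emph{word} is a product $Y_1\cdots Y_r$ of $r\ge0$ non-zero elements of $\uL$. Its \emph{weight} is $w=\sum1/n(Y_i)$. Consider
$$g_t(s):=\prod_{i=1}^r\exp\big(s_ie^{t/n(Y_i)}Y_i\big),\qquad s\in\Rb^r.$$
For fixed $s$ we have $g_t(s)=O(e^t)$ by~\eqref{eq:um}, so the distance from $e^{-t}g_t(s)$ to $\mathcal R$ tends to zero. The coefficient of $s_1\cdots s_r$ in $g_t(s)$ is $e^{wt}Y_1\cdots Y_r$, and it is a linear combination of finitely many values $g_t(s)$ with constants independent of $t$. Hence words of weight greater than $1$ vanish, and words of weight $1$ lie in $\mathcal R$. Some word of weight $1$ is non-zero, namely $Y^{n(Y)}$.

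Let $I_\lambda$ be the span of the images of the words of weight $\ge\lambda$. Let $J_\nu$ be the common kernel of the words of weight $>\nu$. Only finitely many weights lie in $[0,1]$. Both filtrations are $\Hsf$-invariant, and
$$YI_\lambda\subset I_{\lambda+1/n(Y)},\qquad YJ_\nu\subset J_{\nu-1/n(Y)}.$$
Choose a basis $v_1,\dots,v_N$ such that every $I_\lambda$ and every $J_\nu$ is spanned by a subset of it. Put $\lambda_j:=\max\{\lambda:v_j\in I_\lambda\}$ and $\nu_j:=\min\{\nu:v_j\in J_\nu\}$. These numbers lie in $[0,1]$.

Since $I_1=\xi^1(p)\subset J_0$, exactly one $j$ has $\lambda_j=1$, and for it $\nu_j=0$. Also $J_\nu=\xi^{N-1}(p)$ for $\nu<1$ close to $1$, and $I_\lambda\subset\xi^{N-1}(p)$ for $\lambda>0$. So exactly one $j$ has $\nu_j=1$, and for it $\lambda_j=0$. Therefore the operator
$$v_j\mapsto\tfrac12(\lambda_j-\nu_j)v_j$$
has simple extreme eigenvalues $\pm\frac12$. Let $A$ be its traceless part. If $g\in\Delta$, then $gv_j$ involves only basis vectors whose eigenvalue is at least that of $v_j$. If $Y\in\uL$ is non-zero, then $Yv_j$ involves only basis vectors whose eigenvalue exceeds that of $v_j$ by at least $1/n(Y)$. So Lemma~\ref{lem:recognize} applies.
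\end{proof}

\section{Morse implies the existence of dilations}\label{sec:nec}

In this section we prove Theorem~\ref{thm:linear}(1). Let $F\colon X\to M_\Gsf$ be a Morse embedding. Fix $P\in\Pc$ and put $r=r_P$. Write $F(r(s))=b_s\Ksf$, where $b_s=e^{A_s}$ and $A_s\in\gL$ is Hermitian, and let
$$\tau(s)=\tau_P(s):=\log\norm{b_s}+\log\norm{b_s^{-1}}.$$

\subsection{Growth along a cusp}
By Theorem~\ref{thm:KLP}(3), $\tau(s')-\tau(s)=\log\frac{\mu_1}{\mu_N}(b_s^{-1}b_{s'})+O(1)$ for $s'\ge s$. So by~\eqref{eq:morse}, after increasing $C$,
\begin{equation}\label{eq:tau}
c(s'-s)-C\le\tau(s')-\tau(s)\le C(s'-s)+C.
\end{equation}

Now let $g\in P$ and $s=\frac12\dist_X(o,go)$. By Lemma~\ref{lem:horo}(1), $r(s)$ is close to a geodesic from $o$ to $go$, and also close to $gr(s)$. Theorem~\ref{thm:KLP}(3) and equivariance give
$$\norm{\rho(g)}\asymp\norm{f_o^{-1}f_{r(s)}}\norm{f_{gr(s)}^{-1}f_{go}}\asymp\norm{b_s}\norm{b_s^{-1}}.$$
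That is,
\begin{equation}\label{eq:size}
\log\norm{\rho(g)}=\tau\left(\tfrac12\dist_X(o,go)\right)+O(1)\quad\text{for }g\in P.
\end{equation}

\begin{lemma}\label{lem:displace}
For each $R$ there is $R'$ such that, if $g\in\Hsf$ and $\norm{g}\le Re^{\tau(s)}$, then $\norm{b_s^{-1}gb_s}\le R'$. In particular, $\rho(P)$ is almost ultrametric.
\end{lemma}

\begin{proof}
First let $g=\rho(\gamma)$ with $\gamma\in P$. By~\eqref{eq:tau} and~\eqref{eq:size}, $\frac12\dist_X(o,\gamma o)\le s+O(1)$. So $\dist_X(r(s),\gamma r(s))$ is bounded in terms of $R$, by Lemma~\ref{lem:horo}(1). Now~\eqref{eq:morse} bounds $b_s^{-1}gb_s$.

The matrices $B$ with $\sup_s\norm{b_s^{-1}Bb_s}<\infty$ form a linear subspace. It contains $\rho(P)$, and therefore $\Hsf$. The supremum is a norm on this subspace, so it is bounded on compact subsets of $\Hsf$. Since $\rho(P)$ is cocompact in $\Hsf$, the first assertion follows.

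Given $g,h\in\rho(P)$, use~\eqref{eq:tau} to choose $s$ with $e^{\tau(s)}\asymp\max\{\norm{g},\norm{h}\}$. Then $b_s^{-1}ghb_s$ is bounded, so $\norm{gh}\lesssim e^{\tau(s)}$.
\end{proof}

\subsection{Constructing the dilation}
The matrix $A_s/\tau(s)$ is traceless and Hermitian, and its extreme eigenvalues differ by one. So along some sequence $s\to\infty$ it converges to a Hermitian $A\in\gL$ with the same properties. By~\eqref{eq:morse}, both $\gap(b_s)$ and $\gap(b_s^{-1})$ are at least $cs-O(1)$, while $\tau(s)\lesssim s+1$. Hence the extreme eigenvalues of $A$ are simple.

\begin{lemma}\label{lem:convex}
Let $B$ be a non-zero matrix and $w\ge0$. If $\norm{b_s^{-1}Bb_s}\lesssim e^{-w\tau(s)}$ for all $s\ge0$, then $\norm{a_{-t}Ba_t}\lesssim e^{-wt}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Use the Hilbert--Schmidt norm $\norm{\cdot}_{HS}$. In an orthonormal eigenbasis of $A_s$, we see that $\norm{e^{-\lambda A_s}Be^{\lambda A_s}}_{HS}^2$ is a sum of exponentials in $\lambda$ with non-negative coefficients. So its logarithm is convex. Fix $t$, and take $s$ so large that $\lambda:=t/\tau(s)\le1$. Then
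$$\log\norm{e^{-\lambda A_s}Be^{\lambda A_s}}_{HS}\le(1-\lambda)\log\norm{B}_{HS}+\lambda\big(O(1)-w\tau(s)\big).$$
Letting $s\to\infty$ along the sequence gives $\norm{a_{-t}Ba_t}_{HS}\le e^{-wt}\norm{B}_{HS}$.
\end{proof}

By Lemma~\ref{lem:displace}, each $g\in\rho(P)$ satisfies the hypothesis of Lemma~\ref{lem:convex} with $w=0$. If $Y\in\uL$ is non-zero, then $\norm{\exp(e^{\tau(s)/n(Y)}Y)}\lesssim e^{\tau(s)}$. So by Lemma~\ref{lem:displace} the unipotent matrix $\exp(e^{\tau(s)/n(Y)}b_s^{-1}Yb_s)$ is bounded in $s$, and so is its logarithm. Thus $Y$ satisfies the hypothesis with $w=1/n(Y)$. By Lemma~\ref{lem:recognize}, $A$ is a $\Psf_1$-dilation of $\rho(P)$.

\subsection{Uniqueness of the cusp space}
By~\eqref{eq:tau} we can choose $s_P(n)\geq 0$ with $s_P(0)=0$ and $\tau_P(s_P(n))=n+O(1)$. Then $n\mapsto s_P(n)$ is a quasi-isometry onto $[0,\infty)$. Define an equivariant map from the vertices of $X_\rho$ to $X$ by
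$$\Phi(\gamma,P,n):=\gamma r_P(s_P(n)).$$
Adjacent vertices have images at bounded distance. For horizontal edges, this follows from~\eqref{eq:tau}, \eqref{eq:size} and Lemma~\ref{lem:horo}(1). The image is coarsely dense by Lemma~\ref{lem:horo}(2).

Both spaces are geodesic. So to see that $\Phi$ is a quasi-isometry, it remains to show that $\dist_X(\Phi(x),\Phi(y))\le R$ bounds the distance from $x=(\gamma,P,n)$ to $y=(\eta,P',m)$ in terms of $R$. Lemma~\ref{lem:horo}(2) gives $\abs{s_P(n)-s_{P'}(m)}\le R+2R_1$.

If $s_P(n)\le R+R_0+R_1$, then $n$, $m$ and $\dist_X(\gamma o,\eta o)$ are bounded. So $\gamma^{-1}\eta$ lies in a finite set, and we are done. Otherwise $D>R_0$ on a geodesic from $\Phi(x)$ to $\Phi(y)$. Then $P=P'$, the element $g:=\gamma^{-1}\eta$ is in $P$, and $\abs{n-m}$ is bounded. With $s=s_P(n)$, the element $g$ moves $r_P(s)$ a bounded distance. So $b_s^{-1}\rho(g)b_s$ is bounded, and $\norm{\rho(g)}\lesssim e^{\tau(s)}\asymp e^n$. Hence $x$ and $y$ are joined by a path of bounded length with at most one horizontal edge. This completes the proof of Theorem~\ref{thm:linear}(1).

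\section{Dilations imply Morse}\label{sec:suff}

In this section we prove Theorem~\ref{thm:linear}(2). For each $P\in\Pc$ fix a normalized $\Psf_1$-dilation in $\gL$, with one-parameter group $a_t^P$.

\subsection{Estimates in one cusp}
We fix $P$ and drop it from the notation.

\begin{lemma}\label{lem:normal}
There exist a function $\ell\colon\Hsf\to[0,\infty)$, a compact set $\Omega\subset\SL(N,\Kb)$ and $\epsilon,t_0>0$ such that, for $g\in\Hsf$:
\begin{enumerate}
\item $a_{-t}ga_t\in\Omega$ for all $t\ge\ell(g)$,
\item if $t=\ell(g)\ge t_0$, then $\norm{\pi_+a_{-t}ga_t\pi_-}\ge\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $B$ for which $a_{-t}Ba_t$ is bounded for $t\geq0$ form a linear subspace. It contains $\rho(P)$, and hence $\Hsf$ and $\uL$. On this subspace $a_{-t}Ba_t$ converges, locally uniformly in $B$, to a matrix commuting with $A$.

Filter $\uL$ by the rate of decay of $a_{-t}Ya_t$. An adapted basis $Y_1,\dots,Y_m$ has rates $w_i\ge0$ for which the limits $\bar Y_i:=\lim e^{w_it}a_{-t}Y_ia_t$ are linearly independent. So they form a basis of $\uL_\infty$. Each $w_i$ is positive, since otherwise $\bar Y_i$ would commute with $A$ and we would have $\pi_+e^{\bar Y_i}\pi_-=0$.

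For $g=l\exp(\sum y_iY_i)$ with $l\in\Lsf$, let $\ell(g)$ be the least $t\ge0$ such that $\abs{y_i}\le e^{w_it}$ for all $i$. The formula
$$a_{-t}ga_t=(a_{-t}la_t)\exp\Big(\sum(e^{-w_it}y_i)\,e^{w_it}a_{-t}Y_ia_t\Big)$$
gives (1). Suppose that $t=\ell(g)\to\infty$ along a sequence. Then $\max_i\abs{e^{-w_it}y_i}=1$. So a subsequence of $a_{-t}ga_t$ converges to $l_0e^Y$, where $l_0$ is invertible and commutes with $A$, and $Y\in\uL_\infty$ is non-zero. Since $\pi_+l_0e^Y\pi_-=l_0\pi_+e^Y\pi_-\ne0$, part (2) follows.
\end{proof}

\begin{lemma}\label{lem:cusp}
There is $c>0$ such that, if $g\in\Hsf$, $n,m\ge0$, $t=\max\{\ell(g),n,m\}$ and $f=a_{-n}ga_m$, then
$$\norm{f}\asymp\norm{a_{t-n}}\norm{a_{m-t}}\quad\text{and}\quad\gap(f)\ge c(2t-n-m)-O(1).$$
In particular $\norm{g}\asymp e^{\ell(g)}$.
\end{lemma}

\begin{proof}
We have $f=a_{t-n}ba_{m-t}$ with $b=a_{-t}ga_t\in\Omega$. If $t\in\{n,m\}$ or $t<t_0$, then one of the outer factors is bounded and the first estimate is clear. Otherwise $t=\ell(g)\ge t_0$. Then the first estimate follows from Lemma~\ref{lem:normal}(2) and
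$$\pi_+f\pi_-=e^{\alpha_1(t-n)}e^{\alpha_N(m-t)}\pi_+b\pi_-.$$
The second follows from Lemma~\ref{lem:product}, with $c=\min\{\alpha_1-\alpha_2,\alpha_{N-1}-\alpha_N\}$.
\end{proof}

\begin{lemma}\label{lem:flags}
The image of $\pi_+$ is $\xi^1(p)$ and the kernel of $\pi_-$ is $\xi^{N-1}(p)$. Suppose that $f_j=\rho(g_j)a_{m_j}\to\infty$, where $g_j\in P$ and $m_j\ge0$. Then every limit of $f_j/\norm{f_j}$ has image $\xi^1(p)$, and every limit of $f_j^{-1}/\norm{f_j^{-1}}$ has kernel $\xi^{N-1}(p)$.
\end{lemma}

\begin{proof}
Write $f_j=a_tba_{m_j-t}$ as above. Here $t\to\infty$ and $\norm{f_j}\asymp\norm{a_t}\norm{a_{m_j-t}}$. So any limit of $f_j/\norm{f_j}$ is a non-zero matrix of the form $\pi_+B$. The same argument applied to $f_j^{-1}=a_{-m_j}\rho(g_j^{-1})$ gives limits of the form $B\pi_-$. To identify the image of $\pi_+$ and the kernel of $\pi_-$, take $m_j=0$ and use~\eqref{eq:limit}.
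\end{proof}

\subsection{The embedding}
The graph $X_\rho$ is connected. It is locally finite because $\rho$ has finite kernel and discrete image. The group $\Gamma$ acts freely on its vertices. Define
$$F(\gamma,P,n):=\rho(\gamma)a_n^P\Ksf\in M_\Gsf,$$
and extend $F$ over the edges by geodesic segments. This map is equivariant. It is also Lipschitz: if $\norm{\rho(g)}\le e^n$, then $\ell(\rho(g))\le n+O(1)$, so $a_{-n}\rho(g)a_n$ is bounded.

\begin{proposition}\label{prop:embedding}
$F$ satisfies~\eqref{eq:morse} with $k=1$.
\end{proposition}

\begin{proof}
It is enough to prove the lower bound for vertices $x=(\gamma,P,n)$ and $y=(\eta,P',m)$. We write $\dist$ for the distance in $X_\rho$.

\medskip\noindent\textbf{Case 1:} Assume $\gamma p=\eta p'$. Then $P=P'$ and $g:=\gamma^{-1}\eta\in P$. Let $t=\max\{\ell(\rho(g)),n,m\}$. We can join $x$ to $y$ using at most one horizontal edge, at level $t+O(1)$. So $\dist(x,y)\le2t-n-m+O(1)$, and Lemma~\ref{lem:cusp} gives the bound.

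\medskip\noindent\textbf{Case 2:} Assume $\gamma p\ne\eta p'$. For each $P$ fix a compact set $C_P\subset\partial(\Gamma,\Pc)\smallsetminus\{p\}$ whose $P$-translates cover the complement of $p$. Choose $g\in P$ and $g'\in P'$ with $g\gamma^{-1}\eta p'\in C_P$ and $g'\eta^{-1}\gamma p\in C_{P'}$. Then $w:=g\gamma^{-1}\eta g'^{-1}$ satisfies
\begin{equation}\label{eq:reduced}
wp'\in C_P\quad\text{and}\quad w^{-1}p\in C_{P'}.
\end{equation}
With $f:=\rho(g)a_n^P$ and $f':=\rho(g')a_m^{P'}$, we may take $f_x^{-1}f_y=f^{-1}\rho(w)f'$.

\medskip\noindent\textbf{Claim:} $\norm{f^{-1}\rho(w)f'}\gtrsim\norm{f^{-1}}\norm{\rho(w)}\norm{f'}$.
\medskip

If not, there is a sequence of such products, with $P$ and $P'$ fixed, whose three factors converge after normalization to matrices $T_1,T_2,T_3$ with $T_1T_2T_3=0$. By Lemma~\ref{lem:flags}, $T_1$ is invertible or has kernel $\xi^{N-1}(p)$. Likewise $T_3$ is invertible or has image $\xi^1(p')$. If $w_j$ is constant along a subsequence, then $T_2$ is a multiple of $\rho(w_j)$. Since $w_jp'\ne p$, transversality gives $T_1T_2T_3\ne0$.

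So we may assume that $w_j\to z$ and $w_j^{-1}\to z'$, and also that $w_j^{-1}p\to q\in C_{P'}$. Suppose that $z=p$. Then $w_j^{-1}$ converges to $z'$ away from $p$. A parabolic point is not conical~\cite[Th.~3A]{Tukia}, so $q=z'$. Hence $z'\ne p'$, and therefore $w_jp'\to p$, which contradicts~\eqref{eq:reduced}. Thus $z\ne p$, and by symmetry $z'\ne p'$. By~\eqref{eq:limit}, $T_2$ has image $\xi^1(z)$ and kernel $\xi^{N-1}(z')$. Transversality again gives $T_1T_2T_3\ne0$, which proves the claim.

By Lemma~\ref{lem:product},
$$\gap(f_x^{-1}f_y)\ge\gap(f^{-1})+\gap(\rho(w))+\gap(f')-O(1).$$
On the other hand,
$$\dist(x,y)\le\dist\big((g,P,n),\id\big)+\dist(\id,w)+\dist\big(\id,(g',P',m)\big).$$
Case 1 bounds the first and third distances linearly by $\gap(f^{-1})$ and $\gap(f')$. For a peripheral element $h\in P$, Theorem~\ref{thm:ZZ}(3) gives
$$\dist(\id,h)\le2\log\norm{\rho(h)}+3\lesssim\log(2+\abs{h}_P).$$
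So Lemma~\ref{lem:lower} applies to $X_\rho$ and gives $\dist(\id,w)\lesssim1+\gap(\rho(w))$.
\end{proof}

\begin{lemma}
$X_\rho$ is a weak cusp space.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:embedding} and Theorem~\ref{thm:KLP}, $X_\rho$ is Gromov-hyperbolic and has a continuous injective boundary map $\zeta$, which is equivariant. We check that $\zeta$ and $\xi$ have the same image.

A geodesic ray in $X_\rho$ either contains infinitely many elements of $\Gamma$, or eventually stays above one coset $\gamma P$. In the first case $\zeta$ sends its endpoint into the image of $\xi$, by Theorem~\ref{thm:ZZ}(1). In the second case $\zeta$ sends it to $\xi(\gamma p)$, by Lemma~\ref{lem:flags}. Conversely, given $z\in\partial(\Gamma,\Pc)$, take $\gamma_j\to z$. A subsequence converges to a point of $\partial_\infty X_\rho$, and $\zeta$ maps this point to $\xi(z)$. So $\xi^{-1}\circ\zeta$ is an equivariant homeomorphism from $\partial_\infty X_\rho$ to $\partial(\Gamma,\Pc)$.

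Finally, the vertical path $n\mapsto(\id,P,n)$ is a geodesic ray, since no edge changes the level by more than one. It stays a bounded distance from any geodesic line sharing its endpoint. Every vertex lies on a translate of one of these finitely many rays.
\end{proof}

This completes the proofs of Theorems~\ref{thm:linear} and~\ref{thm:main}.

\section{The criterion in terms of singular values}\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. Replacing $\rho$ by $\wedge^k\rho$, we may assume that $k=1$, and we take $\Gsf=\SL(N,\Kb)$. The implication (2)$\implies$(1) follows from Proposition~\ref{prop:projective} and Theorem~\ref{thm:main}.

\medskip\noindent(1)$\implies$(3): This is the theorem of Reyes--Wang, and we include the argument. Let $F$ be a Morse embedding, and put $\dist_F(x,y):=\log\frac{\mu_1}{\mu_N}(f_x^{-1}f_y)$. This pseudometric is coarsely Lipschitz. By Theorem~\ref{thm:KLP}(3) it is additive along geodesics of $X$, up to bounded error.

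Any four points of $X$ can be labeled $x,x',y,y'$ so that there are points $m$ near $[x,x']$ and $m'$ near $[y,y']$, with each geodesic from $\{x,x'\}$ to $\{y,y'\}$ passing near $m$ and then near $m'$. So $\dist_F(x,y)+\dist_F(x',y')$ and $\dist_F(x,y')+\dist_F(x',y)$ are both equal to
$$\dist_F(x,x')+\dist_F(y,y')+2\dist_F(m,m')+O(1).$$
This is the four-point condition. Finally $\dist_\rho(\gamma,\eta)=\dist_F(\gamma o,\eta o)+O(1)$.

\medskip\noindent(3)$\implies$(2): Fix $P$ and let $\nu(g):=\norm{g}\norm{g^{-1}}$. An element $g\in\rho(P)$ acts on $\xi^1(p)$ and on $\Kb^N/\xi^{N-1}(p)$ by scalars of modulus one. So by~\eqref{eq:limit}, $\nu(gz)/\nu(z)\to1$ as $z\to\infty$ in $\rho(P)$. Applying the four-point condition to $g^{-1},h,\id,z$ and letting $z\to\infty$, we obtain
\begin{equation}\label{eq:nu}
\nu(gh)\lesssim\max\{\nu(g),\nu(h)\}
\end{equation}
on $\rho(P)$. By cocompactness this holds on $\Hsf$.

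It remains to show that $\nu(g)\asymp\norm{g}^2$ on $\Hsf$. As $\Lsf$ is compact, we may assume that $g=e^Y$ with $Y\in\uL$. Let $m:=\max_{\abs{s}\le1}\norm{e^{sY}}$. The polynomial $e^{sY}$ has degree less than $N$. So by Lagrange interpolation there is $\epsilon=\epsilon(N)>0$ such that $\norm{e^{jY}}<\epsilon m$ for at most $N-1$ integers $j\in[-N,N]$. Hence for some $1\le j\le N$ both $\norm{e^{jY}}$ and $\norm{e^{-jY}}$ are at least $\epsilon m$. By~\eqref{eq:nu},
$$\epsilon^2m^2\le\nu(g^j)\lesssim\nu(g)=\norm{g}\norm{g^{-1}}.$$
Both factors on the right are at most $m$, so both are comparable to $m$. \qed

\section{An example which the Pl\"ucker embedding does not detect}\label{sec:example}

In this section we prove Theorem~\ref{thm:example}. As in the examples of Cooper~\cite{Cooper} and Wang~\cite{Wang26a}, the peripheral group acts by translations on a space of polynomials. Ours are vector-valued, and we add a nilpotent term which determinants cannot see.

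\subsection{The construction}
Give the variables $x$ and $y$ weights $3$ and $4$. Define a polynomial and two $k$-by-$k$ matrices of polynomials by
$$\lambda:=x^{16}+y^{12},\qquad Q:=x^7y\begin{pmatrix}x^4y^3&-x^8\\y^6&-x^4y^3\end{pmatrix}\oplus0_{k-2},\qquad B:=\lambda\id_k+Q.$$
Then $\lambda$ is homogeneous of weighted degree $48$, the entries of $Q$ are homogeneous of weighted degree $49$, and $Q^2=0$. For $z=(x,y)$ put $R=R(z):=\max\{\abs{x}^{1/3},\abs{y}^{1/4}\}$. Since $B^{-1}=\lambda^{-1}\id_k-\lambda^{-2}Q$, for $R\ge1$ we have
\begin{equation}\label{eq:B}
\det B=\lambda^k\asymp R^{48k},\qquad\norm{B}\lesssim R^{49},\qquad\norm{B^{-1}}\lesssim R^{-47}.
\end{equation}

Let $V_0$ be the space of $\Rb^k$-valued polynomials of weighted degree at most $46$. Let $V^+\cong\Rb^k$ be the subspace of constants. Let $V$ be the direct sum of $V_0$ and the span of the columns of $B$, so that $V/V_0\cong\Rb^k$, and put $d:=\dim V$. Differentiation lowers the weighted degree by at least $3$. So translation of the variables defines a unipotent representation $T\colon\Rb^2\to\SL(V)$.

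Let $\hat B(z)$ be the composition $V\to V/V_0\to V^+\subset V$ whose middle map is $B(z)$. In the basis given by the monomials of $V_0$ and the columns of $B$, every entry of $T(z)-\hat B(z)$ has weighted degree at most $46$ in $z$. Thus
\begin{equation}\label{eq:T}
T(z)=\hat B(z)+O(R^{46})\quad\text{for }R\ge1.
\end{equation}

By~\eqref{eq:B}, $\norm{\wedge^{k-j}B}\lesssim\lambda^kR^{-47j}$. Expanding $\wedge^kT(z)$ with~\eqref{eq:T} therefore gives
$$\wedge^kT(z)=\wedge^k\hat B(z)+O(\lambda^kR^{-1}).$$
So $\lambda^{-k}\wedge^kT(z)$ converges to a fixed rank-one operator as $z\to\infty$. It follows that $T(\Zb^2)$ is discrete, that $\gap_k(T(z))\to\infty$, and that $(U_k,U_{d-k})(T(z))\to(V^+,V_0)$. It also follows that
\begin{equation}\label{eq:wedge}
\norm{\wedge^kT(z)}\asymp(1+R(z))^{48k}.
\end{equation}

We now use the ping-pong result~\cite[Prop.~12.2]{ZZ2}. It applies to a discrete unipotent group on which $\gap_k$ is proper and which has a single limit flag, together with a $\Psf_k$-biproximal element $\gamma$ whose attracting and repelling flags are transverse to that flag. It gives a finite-index subgroup $\Delta$ and an integer $m$ such that $\langle\Delta,\gamma^m\rangle=\Delta*\langle\gamma^m\rangle$ is $\Psf_k$-Anosov relative to $\{\Delta\}$. Apply it to $T(\Zb^2)$, and let $\rho$ be the inclusion of the resulting group $\Zb^2*\Zb$. Since $R(z+z')\le2\max\{R(z),R(z')\}$, \eqref{eq:wedge} shows that $\rho$ satisfies condition (2) of Theorem~\ref{thm:criterion}.

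\subsection{There is no dilation}
By Theorem~\ref{thm:main}, it remains to show that $\Delta$ has no $\Psf_k$-dilation. Suppose that $A$ is one, scaled so that the induced dilation of $\wedge^k\Delta$ is normalized. By Lemma~\ref{lem:flags}, the top $k$ eigenvalues of $A$ correspond to $V^+$, and the top $d-k$ correspond to $V_0$.

For $g\in\SL(V)$ let $\beta(g)\colon V/V_0\cong V_k^-\to V^+$ be the corner block of $g$ in the eigenspace decomposition of $A$. By~\eqref{eq:T}, $\beta(T(z))=B(z)+O(R^{46})$.

For large $R$ let $z=(R^3,R^4)$ and $z'=(R^3,-R^4)$. Both $T(z)$ and $T(z')$ lie in the Zariski closure $T(\Rb^2)$ of $\Delta$. By~\eqref{eq:wedge} and Lemma~\ref{lem:cusp}, the function $\ell$ takes the value $t+O(1)$ on both $\wedge^kT(z)$ and $\wedge^kT(z')$, where $t:=48k\log R$. So by Lemma~\ref{lem:normal}, the matrices
$$b:=a_{-t}T(z)a_t\quad\text{and}\quad b':=a_{-t}T(z')a_t$$
are bounded, and $\abs{\det\beta(b')}$ is bounded below. Hence $\beta(b)\beta(b')^{-1}$ is bounded. It is conjugate to $\beta(T(z))\beta(T(z'))^{-1}$, so the trace of the latter is bounded.

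On the other hand, \eqref{eq:B} gives $\beta(T(z'))^{-1}=B(z')^{-1}+O(R^{-48})$, and so
$$\beta(T(z))\beta(T(z'))^{-1}=B(z)B(z')^{-1}+O(R).$$
We have $\lambda(z)=\lambda(z')=2R^{48}$ and
$$Q(z)=R^{49}\begin{pmatrix}1&-1\\1&-1\end{pmatrix}\oplus0,\qquad Q(z')=R^{49}\begin{pmatrix}1&1\\-1&-1\end{pmatrix}\oplus0.$$
Thus $B(z)B(z')^{-1}$ has trace $k-\operatorname{tr}(Q(z)Q(z'))/(4R^{96})=k-R^2$. The trace above is therefore $-R^2+O(R)$, which is a contradiction. \qed

\section{The general semisimple case}\label{sec:general}

By Theorem~\ref{thm:example}, the Morse property for a general target cannot be read off from its composition with a linear representation. Theorem~\ref{thm:linear} still covers this case, because it keeps track of the target group.

Let $G$ be a connected semisimple Lie group with finite center and no compact factors, with Cartan projection $\mu$. Let $\theta$ be a set of simple restricted roots which is invariant under the opposition involution and contains a root of each simple factor. Morse embeddings into the symmetric space of $G$ are defined as in~\eqref{eq:morse}, with $\gap_k$ replaced by $\min_{\alpha\in\theta}\alpha\circ\mu$ and $\log(\mu_1/\mu_d)$ replaced by $\norm{\mu}$.

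Fix an irreducible representation $\Psi\colon G\to\SL(N,\Rb)$ which is $\theta$-proximal in the sense of~\cite[Sec.~3]{GGKW}. Its kernel is finite. For a suitable inner product, $\Psi(G)$ is closed under adjoints and $\gap_1\circ\Psi=\min_{\alpha\in\theta}\alpha\circ\mu$. A representation $\rho\colon\Gamma\to G$ is $\Psf_\theta$-Anosov relative to $\Pc$ if and only if $\Psi\circ\rho$ is $\Psf_1$-Anosov relative to $\Pc$~\cite[Prop.~13.4]{ZZ1}.

\begin{theorem}
Suppose that $\rho\colon\Gamma\to G$ is $\Psf_\theta$-Anosov relative to $\Pc$. Then $\rho$ is Morse relative to some weak cusp space if and only if each $\Psi(\rho(P))$ has a $\Psf_1$-dilation in the Lie algebra of $\Psi(G)$. In that case, the weak cusp spaces with a Morse embedding are exactly those equivariantly quasi-isometric to $X_{\Psi\circ\rho}$.
\end{theorem}

\begin{proof}
Let $\Gsf$ be the Zariski closure of $\Psi(G)$. The map $\Psi$ identifies the symmetric space of $G$ with $M_\Gsf$, up to rescaling the factors, and it matches the two notions of Morse embedding. Now apply Theorem~\ref{thm:linear}. To transfer a Morse embedding across an equivariant quasi-isometry, use Lemma~\ref{lem:smooth} and then the nearest-point projection to $M_\Gsf$, which is $\Gsf$-equivariant and $1$-Lipschitz.
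\end{proof}

\end{document}
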